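\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\PR}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\poi}{\mathrm{Poi}}
\newcommand{\bin}{\mathrm{Bin}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{Limits of Hypergraph Edge-Statistics and Stability:\\ Dust and Multi-Dust}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the number of edges spanned by $k$ random vertices of a large $r$-uniform hypergraph by passing to a sampling limit. For fixed $r$ and large $k$, no non-trivial value is taken with probability above $1/\e+o(1)$. Jain, Kwan, Mubayi and Tran conjectured that $1/\e$ can be lowered unless the value is the size of a complete star or of its complement. We prove this for every $r$; the case $r=2$ is due to Grebennikov and Kwan. We also show that the gain cannot be uniform in $r$: once $r$ is large, any fixed positive number of edges occurs with probability close to $1/\e$ in a suitable hypergraph. Along the way we obtain a variational formula for the limiting edge-statistics, and we identify the hypergraphs whose inducibility is close to $1/\e$.
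\end{abstract}

\noindent\emph{MSC:} Primary 60C05, 05C65; secondary 05D40, 05C35.\\
\emph{Keywords:} edge-statistics, inducibility, sampling limits, multigraphexes, anticoncentration.

\section{Introduction}

\subsection{Aims and overview}
How predictable can the number of edges in a random sample from a large network be? Let $G$ be an $r$-uniform hypergraph on $n$ vertices, let $X$ be a uniformly chosen set of $k$ vertices, and let $e_G(X)$ be the number of edges inside $X$. The \emph{edge-inducibility} of an integer $\ell$ is
\[
\ind_r(k,\ell)=\lim_{n\to\infty}\max_G\PR\big(e_G(X)=\ell\big).
\]
The limit exists because the maximum is non-increasing in $n$, by averaging. The edge-statistics theorem, conjectured in \cite{AHKT} and proved for all $r$ in \cite{JKMT}, says that $\ind_r(k,\ell)\le 1/\e+o(1)$ for $0<\ell<\binom kr$, as $k\to\infty$ with $r$ fixed.

The constant $1/\e$ is attained as follows. Take a sparse random family of $d$-sets, tuned so that $X$ contains roughly a Poisson$(1)$ number of them, and let the edges be the $r$-sets that contain a member of the family. With probability about $1/\e$, the sample then spans exactly $\binom{k-d}{r-d}$ edges. Jain, Kwan, Mubayi and Tran \cite{JKMT} conjectured that $1/\e$ can be replaced by a smaller constant for all values other than these and their complements; see also \cite[Section 1.3]{GK}. This paper settles the conjecture, and it has three parts.

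\paragraph*{Stability.}
The conjecture holds for every $r$ (Theorem~\ref{thm:stab}). The same method identifies the $r$-uniform hypergraphs whose inducibility is close to $1/\e$ (Theorem~\ref{thm:induc}).

\paragraph*{A sampling limit for edge-statistics.}
Our reduction resembles the strategy by which Borgs, Chayes, Dhara and Sen \cite{BCDS} study sparse random graphs. One samples vertices at a small rate, discards the part of the sample that carries no information, and studies the Poisson-like object that remains. This turns the limit of $\ind_r(k,\ell)$ into a variational problem that no longer involves $k$ (Theorem~\ref{thm:limit}).

\paragraph*{Loss of stability in high uniformity.}
The multigraph limits of \cite{BCDS} may contain isolated edges of any multiplicity $\ell$. We construct \emph{simple} hypergraphs of large uniformity whose samples imitate these. Consequently the gain in the stability theorem must tend to zero as $r\to\infty$ (Theorem~\ref{thm:large}).

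\subsection{Notation and terminology}
An $r$-graph is a simple $r$-uniform hypergraph. For any hypergraph $H$, we write $e_H(S)$ for the number of edges contained in $S$, counted with multiplicity if edges are repeated. For $0\le d\le r$, a \emph{$d$-star} is an $r$-graph whose edges are all the $r$-sets containing a fixed $d$-set, called its center. We put
\[
\cL_{k,r}=\Big\{\tbinom{k-d}{r-d},\ \tbinom kr-\tbinom{k-d}{r-d}\ :\ 0\le d\le r\Big\}.
\]
Here $d=0$ gives the two trivial values, and $d=r$ gives $1$ and $\binom kr-1$. The \emph{inducibility} $\ind(F)$ of a $k$-vertex $r$-graph $F$ is defined like $\ind_r(k,\ell)$, with the event $G[X]\cong F$ in place of $e_G(X)=\ell$.

Let $u_0,\dots,u_r$ be the standard basis of $\Z^{r+1}$. For $a\in\Z^{r+1}$, set $\|a\|=\max_j|a_j|$ and
\[
L_k(a)=\sum_{j=0}^ra_j\binom{k-j}{r-j}.
\]
The value of $r$ is always read off from the length of $a$. These binomial coefficients are polynomials in $k$ of distinct degrees. Hence, for each $B$,
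\begin{equation}\label{eq:inj}
L_k\text{ is injective on }\{a:\|a\|\le B\}\text{ for all large }k.
\end{equation}
We use the Poisson approximation bound \cite[Theorem 1]{BH} in the form
\begin{equation}\label{eq:poi}
d_{\mathrm{TV}}\big(\bin(n,p),\poi(np)\big)\le p.
\end{equation}

\subsection{Sampling and templates}

\begin{defn}[$p$-sampling]
For a finite set $W$, the random set $W_p$ contains each element of $W$ independently with probability $p$.
\end{defn}

\begin{defn}[Template and profile]
An \emph{$r$-template} consists of a finite set $W$ and a $\{0,1\}$-valued function $\varphi$ on the subsets of $W$ of size at most $r$. Let $\hat\varphi(U)=\sum_{V\subseteq U}(-1)^{|U\setminus V|}\varphi(V)$. The \emph{profile} of $S\subseteq W$ is the vector $N^\varphi(S)\in\Z^{r+1}$ with entries
\[
N^\varphi_j(S)=\sum_{U\subseteq S,\ |U|=j}\hat\varphi(U),\qquad 0\le j\le r.
\]
\end{defn}

One should think of $W$ as a set of special vertices among many interchangeable ones, an $r$-set $I$ being an edge when $\varphi(I\cap W)=1$. The number of edges in a $k$-set that meets $W$ in $S$ is then
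\begin{equation}\label{eq:count}
\sum_{U\subseteq S,\ |U|\le r}\varphi(U)\binom{k-|S|}{r-|U|}=L_k\big(N^\varphi(S)\big).
\end{equation}
Indeed, both sides equal the sum of $\varphi(I\cap S)=\sum_{U\subseteq I\cap S}\hat\varphi(U)$ over the $r$-subsets $I$ of the $k$-set.

\begin{defn}[Sampling value]
For $a\in\Z^{r+1}$, let
\[
\Lambda_p(a)=\sup_{(W,\varphi)}\PR\big(N^\varphi(W_p)=a\big),\qquad
\Lambda(a)=\lim_{p\downarrow0}\Lambda_p(a),
\]
where the supremum is over all $r$-templates.
\end{defn}

If $p<p'$, then $W_p$ is a $p'$-sample of $W_{p/p'}$, so $\Lambda_p(a)\le\Lambda_{p'}(a)$. Thus $\Lambda(a)$ exists and equals $\inf_p\Lambda_p(a)$.

\subsection{Limits of edge-statistics}

\paragraph*{Stability.}
Our main result is the conjecture of \cite{JKMT}.

\begin{theorem}\label{thm:stab}
For every $r\ge1$ there is $\varepsilon_r>0$ such that, for all sufficiently large $k$ and all $\ell\notin\cL_{k,r}$,
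\[
\ind_r(k,\ell)\le\frac1\e-\varepsilon_r.
\]
\end{theorem}

\begin{theorem}\label{thm:induc}
For every $r\ge1$ there is $\varepsilon_r'>0$ such that the following holds for all sufficiently large $k$. If $F$ is an $r$-graph on $k$ vertices, and neither $F$ nor its complement is a $d$-star for any $0\le d\le r$, then $\ind(F)\le1/\e-\varepsilon_r'$.
\end{theorem}

The construction in the introduction shows that no exception can be removed from either statement.

\paragraph*{Sampling limits.}
The next theorem describes all limiting edge-statistics.

\begin{theorem}\label{thm:limit}
Fix $r\ge1$.
\begin{enumerate}[(i)]
\item For every $a\in\Z^{r+1}$, we have $\lim_{k\to\infty}\ind_r(k,L_k(a))=\Lambda(a)$.
\item For every $\varepsilon>0$ there is $B=B(r,\varepsilon)$ such that, for all large $k$, every $\ell$ with $\ind_r(k,\ell)>\varepsilon$ equals $L_k(a)$ for some $a$ with $\|a\|\le B$.
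\end{enumerate}
\end{theorem}

\begin{remark}
Part (ii) is due to Grebennikov and Kwan \cite{GK}. We include it because it is needed below and comes out of the proof of (i) at no extra cost. Taking $a=\ell u_r$ in (i) shows that $\lim_k\ind_r(k,\ell)$ exists for every fixed $\ell$.
\end{remark}

\paragraph*{High uniformity.}
For a fixed number of edges, the gap below $1/\e$ is polynomially small in $r$.

\begin{theorem}\label{thm:large}
There are absolute constants $c,C>0$ such that, for all $r\ge1$ and $\ell\ge2$,
\[
\frac1\e-\frac{C\ell}{\sqrt r}\le\lim_{k\to\infty}\ind_r(k,\ell)\le\frac1\e-\frac{c}{\ell r}.
\]
\end{theorem}

\begin{remark}
Taking $\ell=2$ shows that any admissible $\varepsilon_r$ in Theorem~\ref{thm:stab} is $O(r^{-1/2})$. So the conjecture is true with a constant depending on $r$, and false with an absolute constant. In particular the bound $2/\e^2$, which is expected for graphs in \cite{GK}, fails for all large $r$.
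\end{remark}

\subsection{Discussion}

\paragraph*{Background.}
Inducibility was introduced by Pippenger and Golumbic \cite{PG}, and its edge version by Alon, Hefetz, Krivelevich and Tyomkyn \cite{AHKT}. For graphs, the bound $1/\e+o(1)$ was obtained by combining work of Kwan, Sudakov and Tran \cite{KST}, Fox and Sauermann \cite{FS}, and Martinsson, Mousset, Noever and Truji\'c \cite{MMNT}.

Ueltzen \cite{U} proved Theorem~\ref{thm:induc} for graphs. Grebennikov and Kwan \cite{GK} then proved Theorem~\ref{thm:stab} for graphs, with the bound $0.33$, by a computer-assisted argument specific to $r=2$. We know of no earlier proof of either theorem for $r\ge3$. Our constants are very small, and for $r=2$ they do not compete with that of \cite{GK}.

Several of our tools come from this literature. The dichotomy in the appendix between a large matching and a small vertex cover adapts arguments from \cite{RV,KST,JKMT,GK}. Lemma~\ref{lem:fks} refines an inequality of Fox, Kwan and Sauermann \cite{FKS} and uses their induction; antichains without singletons are also exploited in \cite{GK}. The divisibility argument in Proposition~\ref{prop:decor} is in the style of Frankl and Wilson \cite{FW}. Defining a set system by a checksum, as we do in Section~\ref{sec:large}, is a classical device in coding theory; see for example \cite{GS}.

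\paragraph*{Relation to multigraphexes.}
Sampling convergence was introduced by Borgs, Chayes, Cohn and Veitch \cite{BCCV} and extended to multigraphs in \cite{BCDS}. A limit has three parts: a dense core, stars, and isolated edges, the last being called \emph{dust}. In the multigraph setting, the dust has a separate Poisson intensity $I(\ell)$ for each multiplicity $\ell$.

Consider the pure dust limit with $I(\ell)=1$ and all other intensities zero. Its sample at time one has exactly $\ell$ edges with probability $1/\e$, so multigraphs have no stability at all. From this viewpoint, the conjecture asks whether simple $r$-graphs can imitate such \emph{multi-dust}, or dust in which each particle carries a fixed non-zero correction of lower order. The notion of dust with multiplicities is from \cite{BCDS}, but our proofs do not invoke its theorems.

\paragraph*{Heuristic derivation of stability.}
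Both possibilities are excluded by comparing samples at two nearby rates. A particle made of $\ell\ge2$ distinct edges can lose some of them, but not all, when the rate is lowered. Incomplete particles must therefore occur, and they cost probability. A correction of lower order depends on vertices outside the particle. We cut those vertices into a prime number $m$ of exchangeable pieces, and find that a nearly deterministic correction is divisible by $m$. For large $m$ it must vanish.

When $r$ is large, a particle is much more likely to lose all its edges at once than to lose only some. This leaves room for the construction behind Theorem~\ref{thm:large}. We do not know the correct power of $r$ in that theorem.

\paragraph*{Outline.}
Section~\ref{sec:limit} proves Theorem~\ref{thm:limit}. Theorems~\ref{thm:stab} and~\ref{thm:induc} are proved in Section~\ref{sec:stab}, and Theorem~\ref{thm:large} in Section~\ref{sec:large}. The anticoncentration lemma used in Section~\ref{sec:limit} is proved in Appendix~\ref{app}.

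\section{Proof of results on sampling limits}\label{sec:limit}

Theorem~\ref{thm:limit} rests on two propositions. The first extracts a template from a hypergraph. We state it for two hypergraphs at once, as Theorem~\ref{thm:induc} requires. The second builds a hypergraph from a template.

\begin{proposition}\label{prop:reduce}
Fix integers $q\ge1$ and $R\ge2$, and $\varepsilon>0$. There is $C$ such that the following holds for all large $k$. Let $|Z|=Rk$, and let $X$ be a uniform $k$-subset of $Z$. For $i=1,2$, let $G_i$ be an $r_i$-graph on $Z$ with $r_i\le q$, and let $\ell_i\in\Z$. Then there is $W\subseteq Z$ with $|W|\le C$ such that, for any distinct $y_1,\dots,y_q\in Z\setminus W$, the $r_i$-templates on $W$ given by
\[
\varphi_i(U)=\mathbf 1\big\{U\cup\{y_1,\dots,y_{r_i-|U|}\}\in G_i\big\}
\]
satisfy
\[
\PR\big(e_{G_i}(X)=\ell_i\text{ for }i=1,2\big)\le
\PR\big(L_k(N^{\varphi_i}(W_{1/R}))=\ell_i\text{ for }i=1,2\big)+\varepsilon.
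\]
\end{proposition}

\begin{proposition}\label{prop:realize}
For every $a\in\Z^{r+1}$, we have $\liminf_{k}\ind_r(k,L_k(a))\ge\Lambda(a)$.
\end{proposition}

We deduce the theorem first, and return to the propositions afterwards.

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
By monotonicity in $n$, some $r$-graph $G$ on $Rk$ vertices has $\PR(e_G(X)=\ell)\ge\ind_r(k,\ell)$. Proposition~\ref{prop:reduce} with $G_1=G_2=G$ gives a template with $|W|\le C$ and
\begin{equation}\label{eq:reduce}
\ind_r(k,\ell)\le\PR\big(L_k(N^\varphi(W_{1/R}))=\ell\big)+\varepsilon.
\end{equation}
All profiles of this template have norm at most $2^{r+C}$. If $\ind_r(k,\ell)>\varepsilon$, then the probability in \eqref{eq:reduce} is positive, and taking $R=2$ proves (ii).

For (i), take $\ell=L_k(a)$. By \eqref{eq:inj}, for large $k$ the event in \eqref{eq:reduce} is $\{N^\varphi(W_{1/R})=a\}$. Hence $\limsup_k\ind_r(k,L_k(a))\le\Lambda_{1/R}(a)+\varepsilon$. Let $R\to\infty$ and $\varepsilon\to0$, and combine with Proposition~\ref{prop:realize}.
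\end{proof}

\paragraph*{Proofs of Propositions~\ref{prop:reduce} and~\ref{prop:realize}.}
Let $f$ be a function on a family of subsets of $Z$. We say that $W\subseteq Z$ \emph{certifies $f$ at $X$} if $f(X')=f(X)$ for every member $X'$ of the family with $X'\cap W=X\cap W$. This property is preserved when $W$ is enlarged. A \emph{polynomial of degree at most $q$} is a function of the form $f(X)=\sum_{I\subseteq X,\,|I|\le q}c_I$. The following lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:junta}
Fix $q\ge0$, $\varepsilon>0$ and $\rho\in(0,1/2]$. There is $C$ with the following property. Let $X$ be uniform on one of these families:
\begin{enumerate}[(a)]
\item all subsets of a finite set $Z$;
\item all $s$-subsets of $Z$, where $\rho|Z|\le s\le(1-\rho)|Z|$.
\end{enumerate}
Then for every polynomial $f$ of degree at most $q$ there is $W\subseteq Z$ with $|W|\le C$ such that, for every $b$,
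\[
\PR\big(f(X)=b\text{ and }W\text{ does not certify }f\text{ at }X\big)\le\varepsilon.
\]
\end{lemma}

We also need to know when a polynomial with small integer coefficients is constant on the $s$-sets.

\begin{lemma}\label{lem:coeff}
Fix $q$ and $B$, and let $s$ and $|Z|-s$ be sufficiently large. Let $g$ be an integer-valued function on the subsets of $Z$ of size at most $q$, with $|g|\le B$. If $\sum_{I\subseteq T,\,|I|\le q}g(I)$ is the same for all $s$-subsets $T$ of $Z$, then $g(I)$ depends only on $|I|$.
\end{lemma}

\begin{proof}
We use induction on $q$, the case $q=0$ being trivial. Fix distinct $x,y\in Z$. For $I\subseteq Z\setminus\{x,y\}$ with $|I|\le q-1$, put $g'(I)=g(I\cup\{x\})-g(I\cup\{y\})$. Then $|g'|\le2B$, and $g'$ sums to zero over the subsets of any $(s-1)$-subset of $Z\setminus\{x,y\}$. By induction, $g'(I)=c_{|I|}$ for integers $c_i$ with $|c_i|\le 2B$ and $\sum_ic_i\binom{s-1}{i}=0$. For large $s$, the last non-zero term of this sum would dominate the others, so all $c_i$ vanish. Thus exchanging one element of a set never changes $g$.
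\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduce}]
Apply Lemma~\ref{lem:junta}(b) to $e_{G_1}$ and to $e_{G_2}$, with $\rho=1/R$ and error $\varepsilon/3$. Let $W$ be the union of the two resulting sets. Let $\cA$ consist of those $S\subseteq W$ such that $e_{G_i}(S\cup T)=\ell_i$ for $i=1,2$ and all $T\subseteq Z\setminus W$ of size $k-|S|$.

Since $|W|$ is bounded, the law of $X\cap W$ is within $\varepsilon/3$ of that of $W_{1/R}$ in total variation, for large $k$. Therefore
\[
\PR\big(e_{G_i}(X)=\ell_i\text{ for }i=1,2\big)\le\PR(W_{1/R}\in\cA)+\varepsilon.
\]

Fix $S\in\cA$ and $i\in\{1,2\}$. For $I\subseteq Z\setminus W$ with $|I|\le r_i$, let $g(I)$ be the number of $U\subseteq S$ such that $U\cup I\in G_i$. Then $0\le g\le2^{|W|}$, and $g$ sums to $\ell_i$ over the subsets of any $T$ as above. By Lemma~\ref{lem:coeff}, for $|I|=j$,
\[
g(I)=g(\{y_1,\dots,y_j\})=\sum_{U\subseteq S,\ |U|=r_i-j}\varphi_i(U).
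\]
Summing over $I\subseteq T$ and using \eqref{eq:count} gives $\ell_i=L_k(N^{\varphi_i}(S))$, as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:realize}]
Fix $\varepsilon>0$ and $p\le1/2$. Choose a template with $\PR(N^\varphi(W_p)=a)\ge\Lambda(a)-\varepsilon$. Given $W_{2p}$, the sample $W_p$ may be taken to be a uniform subset of it. Apply Lemma~\ref{lem:junta}(a) to each $N_j^\varphi$ with error $\varepsilon/(r+1)$. We obtain $C=C(r,\varepsilon)$, which does not depend on $p$, such that with probability at least $\Lambda(a)-2\varepsilon$ the set $S=W_p$ has a subset $K$ satisfying
\begin{equation}\label{eq:core}
|K|\le C,\qquad N^\varphi(S')=a\quad\text{for all }K\subseteq S'\subseteq S.
\end{equation}
For each such $S$, fix one choice of $K$. By M\"obius inversion over the subsets of $S\setminus K$, for every $j$ and $T\subseteq S\setminus K$,
\begin{equation}\label{eq:cancel}
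\sum_{U\subseteq S:\ |U|=j,\ U\setminus K=T}\hat\varphi(U)=a_j\,\mathbf 1\{T=\varnothing\}.
\end{equation}

Put $\lambda=-\log(1-p)\le2p$. Among $n$ vertices, choose disjoint classes $V_w$, $w\in W$, each of size $\lfloor\lambda n/k\rfloor$. Define $G$ by making an $r$-set $I$ an edge when $\varphi(\{w:I\cap V_w\ne\varnothing\})=1$.

As $n\to\infty$ and then $k\to\infty$, the numbers $|X\cap V_w|$ converge to independent $\poi(\lambda)$ variables. In the limit, $S=\{w:X\cap V_w\neq\varnothing\}$ has the law of $W_p$. Given $S$, each occupied class contains two or more sampled vertices with probability at most $\lambda$. So, with limiting probability at least $\Lambda(a)-2\varepsilon-2Cp$, property \eqref{eq:core} holds and $|X\cap V_w|=1$ for all $w\in K$.

On this event, write
\[
e_G(X)=\sum_{U\subseteq S,\ |U|\le r}\hat\varphi(U)\,\nu(U),
\]
where $\nu(U)$ counts the $r$-subsets of $X$ that meet $V_w$ for every $w\in U$. The classes indexed by $K$ meet $X$ in single vertices. Hence $\nu(U)$ depends only on $|U|$ and $U\setminus K$, and it equals $\binom{k-|U|}{r-|U|}$ when $U\subseteq K$. Now \eqref{eq:cancel} gives $e_G(X)=L_k(a)$. Letting $p\to0$ and then $\varepsilon\to0$ finishes the proof.
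\end{proof}

\section{Proof of results on stability}\label{sec:stab}

We need two propositions about $p$-samples. The first rules out multi-dust, and the second rules out dust with a fixed correction. In both, $W$ is finite and $0<p\le1/2$.

\begin{proposition}\label{prop:multi}
If $H$ is a $d$-graph on $W$, where $d\ge1$, and if $\ell\ge2$, then
\[
\PR\big(e_H(W_p)=\ell\big)\le\frac1\e-\frac{1}{20000\,d\ell}+3p.
\]
\end{proposition}

\begin{proposition}\label{prop:decor}
For all $q,B\ge1$ there is $c(q,B)>0$ with the following property. Let $H$ be a $d$-graph on $W$ with $1\le d\le q$. Let $g$ be a polynomial of degree at most $q$ with integer coefficients, and let $b$ be an integer with $0<|b|\le B$. Let $\cA$ be the family of sets $S\subseteq W$ that contain exactly one edge $D$ of $H$ and satisfy $g(D)=0$ and $g(S)=b$. Then
\[
\PR(W_p\in\cA)\le\frac1\e-c(q,B)+3p.
\]
\end{proposition}

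The two theorems are derived next. The propositions are proved at the end of the section.

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
We first show that
\begin{equation}\label{eq:strict}
\Lambda(a)<1/\e\qquad\text{for all }a\notin\{u_d,\ u_0-u_d:0\le d\le r\}.
\end{equation}
We have $N_0^\varphi=\varphi(\varnothing)\in\{0,1\}$ and $N^{1-\varphi}=u_0-N^\varphi$. So we may assume that $a_0=0$. Let $d\ge1$ be the least index with $a_d\ne0$. Given a template, let $H$ consist of the $d$-sets $U$ with $\varphi(U)=1$. We claim that $N^\varphi(S)=a$ implies
\begin{equation}\label{eq:lead}
\varphi(U)=0\text{ for all }U\subseteq S\text{ with }|U|<d,\qquad\text{and}\qquad e_H(S)=a_d.
\end{equation}
Indeed, suppose that $\varphi$ vanishes on all subsets of $S$ of size less than $j$. Then $\hat\varphi=\varphi$ on the $j$-subsets of $S$, so $a_j$ counts the $j$-subsets with $\varphi=1$. Induction on $j\le d$ gives \eqref{eq:lead}.

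There are three cases. If $a_d<0$, then $\Lambda(a)=0$. If $a_d\ge2$, then Proposition~\ref{prop:multi} gives
\begin{equation}\label{eq:gap}
\Lambda(a)\le\frac1\e-\frac1{20000\,d\,a_d}.
\end{equation}
If $a_d=1$, then $a_j\ne0$ for some $j>d$, because $a\ne u_d$. The polynomial $g=N_j^\varphi$ vanishes on every $d$-set. Proposition~\ref{prop:decor} with $b=a_j$ therefore gives $\Lambda(a)\le1/\e-c(r,\|a\|)$. This proves \eqref{eq:strict}.

Now suppose that $k$ is large, $\ell\notin\cL_{k,r}$ and $\ind_r(k,\ell)>1/4$. By Theorem~\ref{thm:limit}(ii), $\ell=L_k(a)$ with $\|a\|\le B(r,1/4)$, and $a$ is one of the vectors covered by \eqref{eq:strict}. There are finitely many such $a$, so Theorem~\ref{thm:limit}(i) yields a gap that is uniform in $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:induc}]
We may assume that $\ind(F)>\max\{1/4,\,1/\e-\varepsilon_r\}$. By Theorem~\ref{thm:stab}, after passing to the complement if necessary, $F$ has $\binom{k-d}{r-d}=L_k(u_d)$ edges for some $d$. Here $d\ge1$, since $F$ is not complete.

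Let $q=3r$. Call a $q$-set of vertices of an $r$-graph \emph{bad} if it induces neither an empty $r$-graph nor a $d$-star. We claim that $F$ has a bad set. Otherwise some $q$-set induces a $d$-star, with center $D$ say. That star has edges $I_1,I_2$, possibly equal, with $I_1\cap I_2=D$. For any $r$-set $I$, a $q$-set containing $I_1\cup I_2\cup I$ induces a $d$-star, whose center must be $D$. Thus $I$ is an edge exactly when $I\supseteq D$, and $F$ is a $d$-star. This contradiction proves the claim.

Let $\ell'>0$ be the number of bad sets of $F$. For an $r$-graph $G$, let $G'$ be the $q$-graph of its bad sets. If $G[X]\cong F$, then $e_{G'}(X)=\ell'$, so $\ind_q(k,\ell')>1/4$. By Theorem~\ref{thm:limit}(ii), $\ell'=L_k(a')$ for some $a'\in\Z^{q+1}$ with $0<\|a'\|\le B:=B(q,1/4)$.

Put $c=c(q,B)$ and fix an integer $R\ge\max\{2,12/c\}$. Take $G$ on $Rk$ vertices with $\PR(G[X]\cong F)\ge\ind(F)$, and apply Proposition~\ref{prop:reduce} to $G$ and $G'$ with $\varepsilon=c/4$. Since $|W|$ is bounded and $k$ is large, Ramsey's theorem provides $Y=\{y_1,\dots,y_q\}$ outside $W$ with the following property: for $U\subseteq W$ and $I\subseteq Y$ with $|U|+|I|=r$, whether $U\cup I\in G$ depends only on $U$. Let $\varphi$ and $\varphi'$ be the templates defined by this choice. By \eqref{eq:inj},
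\[
\ind(F)\le\PR\big(N^\varphi(W_{1/R})=u_d,\ N^{\varphi'}(W_{1/R})=a'\big)+c/4.
\]

Let $H$ consist of the $d$-sets on which $\varphi=1$, and suppose that $N^\varphi(S)=u_d$. By \eqref{eq:lead}, $S$ contains exactly one edge $D$ of $H$, and $\varphi$ vanishes on the proper subsets of $D$. By the choice of $Y$, the $r$-graph $G[D\cup Y]$ is a $d$-star with center $D$, so it has no bad set. Hence $\varphi'$ vanishes on all subsets of $D$, and $N^{\varphi'}(D)=0$.

Choose $j$ with $a_j'\ne0$, and apply Proposition~\ref{prop:decor} with $g=N_j^{\varphi'}$ and $b=a'_j$. It gives $\ind(F)\le1/\e-c+3/R+c/4\le1/\e-c/2$.
\end{proof}

\paragraph*{Proofs of Propositions~\ref{prop:multi} and~\ref{prop:decor}.}
Both proofs use the next lemma. Without its second term, it is essentially \cite[Theorem 1.8]{FKS}.

\begin{lemma}\label{lem:fks}
Let $H$ be a finite multiset of non-empty subsets of $W$, and let $\ell\ge1$. Then
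\[
\PR\big(e_H(W_p)=\ell\big)+\frac1{100}\PR\big(0<e_H(W_p)<\ell\big)\le\frac1\e+3p.
\]
\end{lemma}

\begin{proof}
We begin with a numerical fact. If $\pi_j=\PR(\poi(\lambda)=j)$, then
\begin{equation}\label{eq:numeric}
\pi_j\le\tfrac5{14}(1-\pi_0)\qquad\text{for all }j\ge2.
\end{equation}
For $j=2$, we have $(1-\pi_0)/\pi_2\ge1+2/\lambda+\lambda/3+\lambda^2/12$. This is at least $1+4/3+1/2$ when $\lambda\le3/2$, and at least $1+2\sqrt{2/3}+3/16$ otherwise. For $j\ge3$, the arithmetic--geometric mean inequality, applied to $\pi_{j\pm1}$ and to $\pi_{j\pm2}$, gives $(1-\pi_0)/\pi_j\ge1+2\sqrt{3/4}+2\sqrt{3/10}$. All three bounds exceed $14/5$.

We now use induction on $|W|$. Suppose that some $\{x\}$ is not an edge, and condition on whether $x\in W_p$. If $x$ is absent, delete the edges containing it. If $x$ is present, remove it from those edges. In both cases we obtain a multiset of non-empty subsets of $W\setminus\{x\}$, and the induction hypothesis applies.

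It remains to treat the case in which every singleton is an edge. Then $e_H$ is strictly increasing. Let $V=\{x:e_H(\{x\})<\ell\}$ and $u=\PR(W_p\cap V\ne\varnothing)$. The event $0<e_H(W_p)<\ell$ forces $W_p$ to meet $V$, so it has probability at most $u$. The event $e_H(W_p)=\ell$ can occur in two ways.

First, $W_p$ may be a single vertex outside $V$. By \eqref{eq:poi}, this has probability at most $(1-u)(1/\e+p)$.

Second, $W_p$ may belong to $\{T\subseteq V:e_H(T)=\ell\}$. This family is an antichain whose members have size at least two. The LYM inequality says that $\sum_T\binom{|V|}{|T|}^{-1}\le1$ for any antichain of subsets of $V$. Together with \eqref{eq:poi} and \eqref{eq:numeric}, it bounds the probability of this case by
\[
\max_{j\ge2}\PR\big(\bin(|V|,p)=j\big)\le\tfrac5{14}(u+p)+p.
\]
The lemma follows by adding these bounds, since $5/14+1/100<1/\e$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:multi}]
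We may assume that $\PR(e_H(W_p)=\ell)\ge1/3$. Put $\theta=1/(20d\ell)$ and $S^+=W_{p/(1-\theta)}$. Obtain $S$ from $S^+$ by deleting each vertex independently with probability $\theta$, so that $S$ has the law of $W_p$.

If $S^+$ contains more than $\ell$ edges, fix $\ell+1$ of them. They all survive except with probability at most $\theta d(\ell+1)\le1/10$. Hence
\[
\PR\big(e_H(S^+)=\ell\big)\ge\tfrac13-\tfrac1{10}>\tfrac15.
\]
On this event, choose distinct edges $D,D'\subseteq S^+$ and a vertex $x\in D'\setminus D$. This is where we use that $H$ is simple and that $\ell\ge2$. With conditional probability $\theta(1-\theta)^d\ge\theta/2$, the vertex $x$ is deleted and $D$ survives. Therefore $\PR(0<e_H(S)<\ell)\ge\theta/10$, and Lemma~\ref{lem:fks} gives the result.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:decor}]
Fix a prime $m>\max\{B,100q^2\}$, and set $c(q,B)=\frac18\binom{m+q}{q}^{-1}$. As $c(q,B)<1/\e-1/3$, we may assume that $\PR(W_p\in\cA)\ge1/3$.

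Let $S^+=W_{p(m+q)/m}$, and color its vertices independently and uniformly with $m+q$ colors. For a set $J$ of colors, let $S_J$ be the set of vertices of $S^+$ whose color lies in $J$. If $|J|=m$, then $S_J$ has the law of $W_p$.

Let $\cG$ be the event that $S^+$ contains exactly one edge $D$ of $H$, and that $g(D)=0$. Fix $J_0$ with $|J_0|=m$. If $S_{J_0}\in\cA$ but $\cG$ fails, then $S^+$ contains at least two edges while $S_{J_0}$ contains only one. Given $S^+$, two specified edges fail to lie in $S_{J_0}$ with probability at most $2dq/(m+q)\le1/50$. Thus
\begin{equation}\label{eq:good}
\PR(\cG)\ge\tfrac13-\tfrac1{50}>\tfrac14.
\end{equation}

We claim that on $\cG$ there is $J$ with $|J|=m$ and $g(D\cup S_J)\ne b$. Group the monomials of $g$ according to the set of colors of their vertices outside $D$. Since $g(D)=0$, this gives integers $\gamma_I$ such that, for all $J$,
\[
g(D\cup S_J)=\sum_{I\subseteq J,\ 1\le|I|\le q}\gamma_I.
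\]
If the claim failed, summing over all $J$ of size $m$ would yield
\[
b\binom{m+q}{q}=\sum_{1\le|I|\le q}\gamma_I\binom{m+q-|I|}{q}.
\]
The prime $m$ exceeds $q$. It therefore divides $\binom{m+q-i}{q}$ for $1\le i\le q$, and does not divide $\binom{m+q}{q}$. So $m$ divides $b$, which contradicts $0<|b|<m$ and proves the claim.

By the claim and \eqref{eq:good}, there is a fixed $J$ of size $m$ with
\[
\PR\big(\cG,\ g(D\cup S_J)\ne b\big)\ge2c(q,B).
\]
Given $S^+$, this event does not depend on the colors of the vertices of $D$. Those colors all lie in $J$ with probability $(m/(m+q))^d\ge1/2$. When they do, $S_J=D\cup S_J$ contains exactly one edge and does not belong to $\cA$. Consequently
\[
\PR(W_p\in\cA)+c(q,B)\le\PR\big(e_H(W_p)=1\big)\le1/\e+3p,
\]
where the last step is Lemma~\ref{lem:fks}.
\end{proof}

\section{Proof of results on high uniformity}\label{sec:large}

We build multi-dust out of disjoint blocks. Put $m=\lceil r/\ell\rceil$ and $M=\sqrt{\ell r}$. A \emph{block} is a vertex set divided into $m$ classes, indexed by $\Z/m\Z$. The \emph{checksum} of a subset $T$ of a block is
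\[
\sigma(T)=\sum_{i\in\Z/m\Z}i\cdot\mathbf 1\{T\text{ has at least }\ell\text{ vertices in class }i\}\in\Z/m\Z.
\]
Each block carries a label $z\in\Z/m\Z$, and its edges are its $r$-subsets $T$ with $\sigma(T)=z$.

The number of edges in a subset of a block depends only on $z$ and on how many vertices the subset has in each class. Let $Y$ be this number when $z$ is uniform and the class counts are $\poi(M/m)$, all independent.

\begin{lemma}\label{lem:block}
There is an absolute constant $C_0$ such that, if $2\le\ell\le\sqrt r/C_0$, then $\alpha=\PR(Y=\ell)$ and $\beta=\PR(Y\notin\{0,\ell\})$ satisfy
\[
0<\alpha\le\sqrt{\ell/r},\qquad \beta/\alpha=O(\ell/\sqrt r).
\]
The implied constant is absolute.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
By Theorem~\ref{thm:limit}(i), the limit in question is $\Lambda(\ell u_r)$. The upper bound is \eqref{eq:gap} with $d=r$.

For the lower bound we may assume that $\ell/\sqrt r$ is below a small absolute constant, since otherwise the claim is vacuous for large $C$. Take $h=\lceil1/\alpha\rceil$ independent blocks as above. The probability that they contain exactly $\ell$ edges in total is at least
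\[
h\alpha(1-\alpha-\beta)^{h-1}\ge(1-\alpha-\beta)^{1/\alpha}
\ge\exp\Big(-\frac{1+\beta/\alpha}{1-\alpha-\beta}\Big)
=\frac1\e-O\Big(\frac{\ell}{\sqrt r}\Big),
\]
by Lemma~\ref{lem:block}. By averaging, the same bound holds for some fixed choice of the $h$ labels.

Let $H$ be the disjoint union of $h$ blocks with these labels, with $\lfloor M/(mp)\rfloor$ vertices in every class, and let $W$ be its vertex set. Define $\varphi$ to be $1$ on the edges of $H$ and $0$ on all other sets. Then $N^\varphi(S)=e_H(S)u_r$. As $p\to0$, the class counts of $W_p$ converge to independent $\poi(M/m)$ variables. Hence $\Lambda(\ell u_r)\ge1/\e-O(\ell/\sqrt r)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
Let $T$ be the sampled subset of the block, and write $\pi_j=\PR(|T|=j)=\PR(\poi(M)=j)$. If $|T|<r$, then $Y=0$. So $\alpha\le M/r=\sqrt{\ell/r}$ by Markov's inequality. If $|T|=r$, then $Y\ne0$ with conditional probability $1/m$.

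Suppose that $|T|=r+1$. Deleting a vertex of class $i$ lowers the checksum by $i$ if $T$ has exactly $\ell$ vertices in that class, and leaves the checksum unchanged otherwise. Put $i^*=\sigma(T)-z$, which is uniform and independent of $T$. If $i^*\ne0$, it follows that
\[
Y=\begin{cases}\ell,&\text{if $T$ has exactly $\ell$ vertices in class }i^*,\\0,&\text{otherwise.}\end{cases}
\]

Since $M\le r/2$, these observations give
\[
\beta\le\frac{\pi_r+\pi_{r+1}}m+\sum_{j\ge r+2}\pi_j
\le\pi_{r+1}\Big(\frac{r+1}{Mm}+\frac1m+\frac{2M}r\Big)
\le5\sqrt{\ell/r}\;\pi_{r+1}
\]
and
\[
\alpha\ge\pi_{r+1}\Big(1-\frac1m\Big)\PR\big(\bin(r+1,1/m)=\ell\big).
\]
The mean $\mu=(r+1)/m$ satisfies $|\mu-\ell|\le\ell^2/r\le1$. By Stirling's formula, $\PR(\poi(\mu)=\ell)\ge c_0/\sqrt\ell$ for an absolute $c_0>0$. By \eqref{eq:poi}, the binomial probability differs from this one by at most $1/m\le1/(C_0^2\ell)$. For large $C_0$ we conclude that $\alpha\ge c_0\pi_{r+1}/(4\sqrt\ell)$. Thus $\beta/\alpha\le20\ell/(c_0\sqrt r)$.
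\end{proof}

\appendix
\section{Certificates for polynomials of bounded degree}\label{app}

We use the following qualitative form of the polynomial Littlewood--Offord theorem, due to Razborov and Viola \cite{RV}; see \cite{MNV} for a strong quantitative version.

\begin{lemma}[\cite{RV,MNV}]\label{lem:LO}
For all $q\ge1$ and $\varepsilon>0$ there is $M_0(q,\varepsilon)$ with the following property. Let $f$ be a real multilinear polynomial of degree $q$. Suppose that at least $M_0$ monomials of degree $q$, on pairwise disjoint sets of variables, have non-zero coefficients. If $\xi$ is a vector of independent uniform bits, then $\PR(f(\xi)=b)\le\varepsilon$ for every $b$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:junta}(a)]
We use induction on $q$, the case $q=0$ being trivial. If Lemma~\ref{lem:LO} applies to $f$, take $W=\varnothing$. Otherwise, a maximal family of disjoint monomials of degree $q$ with non-zero coefficients covers a set $W^0$ of at most $qM_0$ variables. For each value of $X\cap W^0$, the restriction of $f$ has degree at most $q-1$. Let $W$ be the union of $W^0$ and the sets that the induction hypothesis gives for these restrictions.
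\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:junta}(b)]
We may assume that $n=|Z|$ is large in terms of $q,\varepsilon,\rho$, since otherwise $W=Z$ works.

Let $\tau=((x_1,y_1),\dots,(x_j,y_j))$ be a tuple of disjoint pairs, and let $T$ be an $(s-j)$-set that avoids them. Define the $j$-fold difference
\[
\Delta_\tau f(T)=\sum_{J\subseteq\{1,\dots,j\}}(-1)^{|J|}f\big(T\cup\{x_i:i\notin J\}\cup\{y_i:i\in J\}\big).
\]
Say that a function on the $s$-sets has \emph{order at most $q$} if all its $(q+1)$-fold differences vanish. Polynomials of degree at most $q$ have this property. For such a function, a $q$-fold difference $\Delta_\tau f$ does not depend on $T$, because exchanging one element of $T$ does not alter it. We prove the statement for all functions of order at most $q$, by induction on $q$. Functions of order $0$ are constant. Let $q\ge1$, and let $M_1=M_1(q,\varepsilon,\rho)$ be large.

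\smallskip\noindent
\emph{Case 1: there are $M_1$ vertex-disjoint $q$-tuples of pairs $\tau$ with $\Delta_\tau f\ne0$.}
We show that $\PR(f(X)=b)\le\varepsilon$, so that $W=\varnothing$ works.

Fix one of these tuples $\tau$, and distinct vertices $z_1,\dots,z_q$ outside it. Each difference between $x_i$ and $y_i$ is the difference between $x_i$ and $z_i$ minus the difference between $y_i$ and $z_i$. Expanding, with a common set $T$ that avoids all $3q$ vertices, gives
\[
\Delta_\tau f=\sum_{v\in\prod_i\{x_i,y_i\}}\pm\,\Delta_{((v_1,z_1),\dots,(v_q,z_q))}f.
\]
Hence there is a choice $v=v(\tau)$ whose term is non-zero for at least a fraction $2^{-q}$ of all $(z_1,\dots,z_q)$.

Independently of $X$, give the $qM_1$ vertices $v_i(\tau)$ distinct, uniformly random partners outside all the tuples. Call a vertex and its partner a \emph{split pair} if exactly one of them lies in $X$. Call $\tau$ \emph{good} if its $q$ new pairs are all split and the difference of $f$ along them is non-zero.

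Up to an error $o(1)$ in total variation as $n\to\infty$, the partners are independent and uniform on $Z$. Up to a similar error, the indicators of $X$ on the $2qM_1$ paired vertices are independent Bernoulli$(s/n)$ variables, independent of the partners. Since $2(s/n)(1-s/n)\ge\rho$, the number of good tuples dominates $\bin(M_1,(\rho/4)^q)$, up to an error $o(1)$. For large $M_1$ and $n$, it is at least $M_0(q,\varepsilon/2)$ with probability at least $1-\varepsilon/2$.

Now exchange the two vertices of each new pair independently with probability $1/2$. The image $X'$ of $X$ is again a uniform $s$-set. Given $X$ and the partners, $f(X')$ is a multilinear polynomial in the coins of the split pairs. Its degree is at most $q$, because $f$ has order at most $q$. The good tuples give disjoint monomials of degree $q$ with non-zero coefficients. Lemma~\ref{lem:LO} therefore yields $\PR(f(X')=b)\le\varepsilon/2+\varepsilon/2$.

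\smallskip\noindent
\emph{Case 2: there is no such family.}
Let $W^0$ be the vertex set of a maximal family of disjoint $q$-tuples of pairs with non-zero difference. Then $|W^0|\le2qM_1$, and all $q$-fold differences along pairs outside $W^0$ vanish. So, for each value of $X\cap W^0$, the restriction of $f$ has order at most $q-1$. Apply the induction hypothesis to each restriction, with $\rho/2$ in place of $\rho$. The union of $W^0$ and the resulting sets has the required property.
\end{proof}

\end{document}
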